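\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,textwidth=158mm,textheight=235mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{criterion}{Criterion}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Lap}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\eqd}{\overset{d}{=}}

\title{Complete monotonicity of Laplace transform ratios: Optimal weights and the problems of Ismail--Kelker and Ferreira--Simon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao and Tian proved that a ratio $F/G$ of Laplace transforms is completely monotone (CM) when $g$ is log-convex and $\varphi=f/g$ is nonnegative and nondecreasing. We replace log-convexity by a necessary and sufficient condition: up to a translation, $1/G$ is a Bernstein function. We then characterize the larger class of weights for which $F/G$ is CM whenever $\varphi(1/t)$ is CM. A weight and all its convolution powers belong to this class if and only if $-G/G'$ is a Bernstein function, so the class contains every generalized gamma convolution. Neither class of multipliers $\varphi$ can be enlarged. As applications, we solve a 1979 problem of Ismail and Kelker for all parameters, and we find all pairs of beta prime laws in which one is a convolution factor of the other. We also settle the doubling conjecture of Ferreira and Simon. The Tricomi quotient $\Psi(a,c,x)^2/\Psi(2a,c,x)$ is logarithmically CM in the whole conjectured range $0\le c\le1$, but the exact range in which it is CM for every $a>0$ is $0\le c\le3$.
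\end{abstract}

\noindent{\small\textbf{Keywords.} Complete monotonicity; Laplace transforms; potential measure; additive decomposition; beta prime distribution.\par}
\smallskip
\noindent{\small\textbf{2020 Mathematics Subject Classification.} Primary 60E07, 44A10; Secondary 26A48, 33C15.\par}

\section{Introduction}

We say that $h$ is completely monotone (CM) if $(-1)^nh^{(n)}\ge0$ on $(0,\infty)$ for every $n\ge0$. By Bernstein's theorem \cite{Widder}, the CM functions are the Laplace transforms $\Lap\{\sigma\}(x)=\int_{[0,\infty)}e^{-xt}\sigma(dt)$ of positive measures. A positive function $h$ is logarithmically CM (LCM) if $-h'/h$ is CM. A nonnegative function with a CM derivative is a Bernstein function.

A ratio of two Laplace transforms is CM exactly when the measure in the denominator is a convolution factor of the measure in the numerator. Such ratios have long been studied for Tricomi's function $\Psi$. In 1979, Ismail and Kelker \cite[Problem~7.2]{IK} asked whether $\Psi(a+\lambda,c,x)/\Psi(a,c-\lambda,x)$ is CM for $a,\lambda>0$ and $c<1$. In 2023, Ferreira and Simon \cite{FS} conjectured the same for $\Psi(a+\lambda,c,x)/\Psi(a,c-\mu,x)$ with $\lambda,\mu\ge0$, and proved the case $\lambda=0$. They also conjectured that
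\begin{equation}\label{eq:Q}
Q_{a,c}(x)=\frac{\Psi(a,c,x)^2}{\Psi(2a,c,x)}
\end{equation}
is CM if and only if $c\in[0,1]$ (their Conjecture~2, as stated in \cite{MT}).

In 2026, Mao and Tian \cite{MT} gave a general criterion. Let $F=\Lap\{f\}$ and $G=\Lap\{g\}$, with $g>0$ log-convex. They proved that $F/G$ is CM if $f/g$ is nonnegative and nondecreasing, and that $(F/G)'$ is CM if $f/g$ is nonincreasing. This answered the first two questions for $a\le1$, and showed that $Q_{a,c}$ is CM for $a\le1/2$ and $1/2\le c<1$. Related criteria for Stieltjes transforms are due to Ruscheweyh, Salinas and Sugawa \cite{RSS} and to Pinelis \cite{Pinelis}.

Two questions remain. Which denominators satisfy the conclusion of Mao and Tian? And what holds for denominators that do not, such as the beta prime densities with $a>1$? Our main theorem addresses both.

A \emph{weight} is a positive measure $\gamma$ on $[0,\infty)$, not concentrated at $0$, such that $G=\Lap\{\gamma\}$ is finite on $(0,\infty)$. We identify a function $g$ with the measure $g(t)\,dt$. A \emph{multiplier} is a Borel function $\varphi$ such that $\Lap\{|\varphi|\gamma\}$ is finite on $(0,\infty)$. We write
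\begin{equation*}
M_\varphi(x)=\frac{1}{G(x)}\int_{[0,\infty)}\varphi(t)e^{-xt}\gamma(dt),
\end{equation*}
which is $F/G$ when $\gamma=g$ and $\varphi=f/g$. A monotone function given only on $(0,\infty)$ is extended by $\varphi(0)=\varphi(0^+)$. Finally, let
\begin{equation*}
\cR=\{\varphi:\ t\mapsto\varphi(1/t)\text{ is CM}\}.
\end{equation*}
This class consists of nondecreasing functions and is closed under products. It contains $t^\lambda$, $(t+u)^\lambda$, $(t/(t+u))^\lambda$, $e^{-\lambda/t}$ and $e^{\lambda t}$ for all $\lambda,u\ge0$.

\begin{maintheorem}
Let $\gamma$ be a weight and let $\ell=\min\operatorname{supp}\gamma$.
\begin{itemize}
\item[\textup{(I)}] The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $M_\varphi$ is CM for every nondecreasing multiplier $\varphi\ge0$;
\item[\textup{(b)}] $M_\varphi'$ is CM for every nonincreasing multiplier $\varphi$;
\item[\textup{(c)}] $e^{-\ell x}/G(x)$ is a Bernstein function.
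\end{itemize}
\item[\textup{(II)}] The following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $M_\varphi$ is CM for every multiplier $\varphi\in\cR$;
\item[\textup{(b)}] $M_\varphi'$ is CM for every multiplier $\varphi$ such that $\frac{d}{dt}\varphi(1/t)$ is CM;
\item[\textup{(c)}] $K_u(x)=G(x)^{-1}\int_0^\infty e^{-ur}G(x+r)\,dr$ is a Bernstein function for every $u>0$.
\end{itemize}
\item[\textup{(III)}] The conditions in \textup{(II)} hold for all convolution powers $\gamma^{*n}$, $n\ge1$, if and only if $-G/G'$ is a Bernstein function. In particular, they hold if $\gamma$ is a generalized gamma convolution, or if $-G'/G$ is the Laplace transform of a positive log-convex function.
\end{itemize}
\end{maintheorem}

Log-convex weights satisfy (I)(c), so part (I) contains the theorem of \cite{MT} and gives its optimal hypothesis. It also covers atomic and oscillating weights. Proposition~\ref{prop:sharp} shows that the multiplier classes in (I)(a) and (II)(a) are optimal too.

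Condition (I)(c) says that $\gamma$ is a translate of the potential measure of a subordinator. The key step in its sufficiency is the classical first passage identity \cite[Ch.~III]{Bertoin}. Its necessity is close in spirit to the characterization of Hunt kernels by the balayage and domination principles \cite{Deny,BergLaub}. Thus (I) carries classical potential theory over to the quotient problem. To our knowledge, (II) and (III) are new. For the single multiplier $\varphi(t)=t$, complete monotonicity of $M_\varphi$ is the well-known criterion for infinite divisibility \cite{SvH}. The problem for more general multipliers was considered by Pakes, Sapatinas and Fosam \cite{PSF}.

We now state the consequences for densities. Below, $p,p_1,p_2$ are positive probability densities on $(0,\infty)$ with Laplace transforms $P,P_1,P_2$, and $X_i$ has density $p_i$. Summands in an identity in law are always independent. We abbreviate infinitely divisible to ID and self-decomposable to SD. The first two criteria extend Criteria~1.2 and~1.3 of \cite{MT}.

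\begin{criterion}[Self-decomposability]\label{crit:SD}
If $1/P$ is a Bernstein function and $s\mapsto\log p(e^s)$ is concave, then the law with density $p$ is SD.
\end{criterion}

\begin{criterion}[Additive decomposition]\label{crit:AD}
We have $X_2\eqd X_1+Y$ for some $Y\ge0$ in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $1/P_1$ is a Bernstein function and $p_2/p_1$ is nondecreasing;
\item[\textup{(ii)}] $-P_1/P_1'$ is a Bernstein function and $p_2/p_1\in\cR$.
\end{itemize}
\end{criterion}

A positive function $g$ is hyperbolically CM (HCM) if $g(uv)g(u/v)$ is a CM function of $v+1/v$ for each $u>0$.

\begin{criterion}[Infinitely divisible remainder]\label{crit:LCM}
Let $f$ and $g$ be positive functions with finite Laplace transforms, and let $\varphi=f/g$. Then $F/G$ is LCM in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $f$ and $g$ are log-convex and $\varphi$ is nondecreasing;
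\item[\textup{(ii)}] $f$ and $g$ are HCM and $\varphi(1/t)$ is LCM.
\end{itemize}
If $f=p_2$ and $g=p_1$, then $X_2\eqd X_1+Y$ with $Y\ge0$ ID.
\end{criterion}

For beta prime laws, we obtain
\begin{align*}
B'_{a_1,b_1}\eqd B'_{a_2,b_2}+Y\ \text{ for some }Y\ge0&\iff a_1\ge a_2\ \text{ and }\ b_1\le b_2,\\
B'_{a_1,b}+B'_{a_2,b}\eqd B'_{a_1+a_2,b}+Y\ \text{ for some }Y\ge0&\iff b\le1,
\end{align*}
and $Y$ is always ID. The first statement solves the problem of Ismail and Kelker and its extension in \cite{FS}. The second proves the doubling conjecture for $c<1$, the range in which $\Psi$ comes from a probability density. The conjectured upper endpoint $c=1$ is not a boundary, however: $Q_{a,c}$ is CM for every $a>0$ if and only if $0\le c\le3$.

Section~2 contains the proofs of the Main Theorem and the criteria. Section~3 is devoted to beta prime laws and Tricomi quotients, and Section~4 to generalized inverse Gaussian laws. Section~5 gives more examples and lists what remains open.

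\section{Main theorem and criteria}

We use the following facts from \cite[Chs.~1, 3, 5 and~7]{SSV}. The CM functions and the Bernstein functions are convex cones, closed under mixtures and finite pointwise limits. Products of CM functions are CM, and compositions of Bernstein functions are Bernstein. A function $\phi\ge0$ is Bernstein if and only if $e^{-s\phi}$ is CM for all $s>0$. The Laplace transform of a probability law is LCM if and only if the law is ID.

A Stieltjes function has the form $C+\int_{[0,\infty)}(x+y)^{-1}\sigma(dy)$ with $C\ge0$ and $\sigma\ge0$. The Laplace transform of a CM function is of this form, and the reciprocal of a nonzero Stieltjes function is Bernstein. A probability law on $[0,\infty)$ is a generalized gamma convolution (GGC) when $-G'/G$ is a Stieltjes function.

From \cite[Ch.~5]{Bondesson} we use that the HCM class is closed under products and positive powers, and that it contains $t^\beta$, $e^{-\alpha t}$, $e^{-\alpha/t}$ and $(t+u)^{-\alpha}$ for $\beta\in\mathbb R$ and $\alpha,u\ge0$. We also use Bondesson's theorem that every HCM probability density is the density of a GGC \cite[Thm.~5.1.2]{Bondesson}.

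\begin{lemma}\label{lem:known}
Let $g>0$ have a finite Laplace transform $G$ on $(0,\infty)$. If $g$ is log-convex, then $1/G$ is a Bernstein function. If $g$ is HCM, then $-G/G'$ is a Bernstein function.
\end{lemma}

\begin{proof}
The first statement is classical \cite{Hirsch}. A proof for bounded $g$ is in \cite[Lemma~2.1]{MT}, and the general case follows by applying it to $g(\cdot+\varepsilon)$ and letting $\varepsilon\downarrow0$. For the second, $e^{-\varepsilon t}g(t)$ is proportional to an HCM density. Hence $-G(x+\varepsilon)/G'(x+\varepsilon)$ is Bernstein, and we again let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proof of the main theorem}

We need three lemmas. The first replaces the tail ratio lemma of \cite{MT}.

\begin{lemma}\label{lem:tail}
Let $\gamma$ be a positive measure on $[0,\infty)$ such that $1/G$ is a positive Bernstein function. Then $M_{\mathbf 1_J}$ is CM for every half-line $J=(u,\infty)$ or $J=[u,\infty)$, $u\ge0$.
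\end{lemma}

\begin{proof}
The function $1/G$ is the Laplace exponent of a subordinator $(S_\tau)$ with lifetime $\zeta\le\infty$, and $\gamma(B)=\E\int_0^\zeta\mathbf 1_B(S_\tau)\,d\tau$; see \cite[Ch.~5]{SSV}. Let $T=\inf\{\tau:S_\tau>u\}$. Since the paths are nondecreasing, the strong Markov property gives
\begin{equation*}
\int_{(u,\infty)}e^{-xt}\gamma(dt)
=\E\Big[\int_T^\zeta e^{-xS_\tau}\,d\tau;\,T<\zeta\Big]
=\E\big[e^{-xS_T};\,T<\zeta\big]\,G(x).
\end{equation*}
This proves the claim for open half-lines. For $u>0$, the set $[u,\infty)$ is a decreasing limit of open half-lines. For $J=[0,\infty)$, the ratio equals $1$.
\end{proof}

The second lemma lets us multiply multipliers.

\begin{lemma}\label{lem:product}
Let $\varphi,\chi\ge0$ be bounded Borel functions. If $M_\chi$ is CM and $M_{\varphi(\cdot+v)}$ is CM for every $v\ge0$, then $M_{\varphi\chi}$ is CM.
\end{lemma}

\begin{proof}
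Write $M_\chi=\Lap\{\sigma\}$ with $\sigma\ge0$. By uniqueness of Laplace transforms, $\chi\gamma=\gamma*\sigma$. Therefore
\begin{equation*}
M_{\varphi\chi}(x)
=\frac1{G(x)}\iint\varphi(t+v)e^{-x(t+v)}\gamma(dt)\,\sigma(dv)
=\int e^{-xv}M_{\varphi(\cdot+v)}(x)\,\sigma(dv),
\end{equation*}
which is a mixture of CM functions.
\end{proof}

For $u>0$, put $\rho_u(t)=t/(t+u)$. Since $1/(t+u)=\int_0^\infty e^{-r(t+u)}\,dr$, we have
\begin{equation}\label{eq:rho}
K_u=M_{1/(t+u)},\qquad
M_{\rho_u}(x)=1-uK_u(x)=\int_0^\infty e^{-ur}\,\frac{-G'(x+r)}{G(x)}\,dr.
\end{equation}
As $0\le M_{\rho_u}\le1$, the function $K_u$ is Bernstein if and only if $M_{\rho_u}$ is CM.

The third lemma uses the flow of a Bernstein function, a device familiar from continuous-state branching processes \cite{Silverstein}.

\begin{lemma}\label{lem:flow}
If $\phi=-G/G'$ is a Bernstein function, then $M_{\rho_u}$ is CM for every $u>0$.
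\end{lemma}

\begin{proof}
Since $\phi$ is positive and concave, $\int_1^\infty dx/\phi(x)=\infty$. Hence $G$ decreases strictly to $0$. For $\tau\ge0$ we may therefore define $D_\tau(x)\ge0$ by
\begin{equation*}
G\big(x+D_\tau(x)\big)=e^{-\tau}G(x).
\end{equation*}
Differentiating in $\tau$ gives $\partial_\tau D_\tau(x)=\phi(x+D_\tau(x))$, with $D_0=0$. Consider the Picard iterates
\begin{equation*}
D^{(0)}_\tau=0,\qquad D^{(n+1)}_\tau(x)=\int_0^\tau\phi\big(x+D^{(n)}_s(x)\big)\,ds.
\end{equation*}
By induction, each $D^{(n)}_\tau$ is a Bernstein function of $x$. For fixed $x>0$, the function $\phi$ is Lipschitz on $[x,\infty)$, so $D^{(n)}_\tau(x)\to D_\tau(x)$. Thus $D_\tau$ is a Bernstein function. The substitution $r=D_\tau(x)$ in \eqref{eq:rho} now gives
\begin{equation*}
M_{\rho_u}(x)=\int_0^\infty e^{-\tau}e^{-uD_\tau(x)}\,d\tau,
\end{equation*}
which is CM.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
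We shall use the identity $M_\varphi'=M_\varphi M_t-M_{t\varphi}$. It shows that $M_{\varphi_n}'\to M_\varphi'$ pointwise whenever $\varphi_n\to\varphi$ pointwise and the $|\varphi_n|$ are dominated by a multiplier.

\emph{Part \textup{(I)}.} Assume (c). Translating $\gamma$ and $\varphi$ by $\ell$ leaves $M_\varphi$ unchanged and replaces $G$ by $e^{\ell x}G$, so we may assume $\ell=0$. If $\varphi\ge0$ is nondecreasing, then $\varphi=\int_0^\infty\mathbf 1_{\{\varphi>s\}}\,ds$, and each set $\{\varphi>s\}$ is empty or a half-line. Lemma~\ref{lem:tail} and Tonelli's theorem give (a).

Assume (a), and let $\varphi$ be nonincreasing. Put $\varphi_n=(\varphi\vee(-n))\wedge n$. Then $n-M_{\varphi_n}=M_{n-\varphi_n}$ is CM, so $M_{\varphi_n}'$ is CM. Letting $n\to\infty$ gives (b).

Assume (b). The choice $\varphi(t)=e^{-rt}$ shows that $x\mapsto G(x+r)/G(x)$ is Bernstein for every $r>0$. As $r\to\infty$, the probability measures $e^{-rt}\gamma(dt)/G(r)$ converge weakly to $\delta_\ell$. Hence
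\begin{equation*}
\frac{1}{G(r)}\,\frac{G(x+r)}{G(x)}\longrightarrow\frac{e^{-\ell x}}{G(x)},
\end{equation*}
and (c) follows.

\emph{Part \textup{(II)}.} Assume (c), so that every $M_{\rho_u}$ is CM. For $v\ge0$,
\begin{equation*}
\rho_u(t+v)=\frac{v}{u+v}+\frac{u}{u+v}\,\rho_{u+v}(t),
\end{equation*}
so $M_{\rho_u(\cdot+v)}$ is CM. By Lemma~\ref{lem:product} and induction, $M_{\rho_u^n}$ is CM for all $n\ge1$. For $s>0$, we have $\rho_{s/n}(t)^n\to e^{-s/t}$ boundedly on $[0,\infty)$, so $M_{e^{-s/t}}$ is CM. By Bernstein's theorem, every $\varphi\in\cR$ has the form $\int_{[0,\infty)}e^{-s/t}m(ds)$ with $m\ge0$, where the integrand is $1$ at $s=0$. Tonelli's theorem gives (a).

Assume (a), and let $\frac{d}{dt}\varphi(1/t)=\Lap\{m\}(t)$ with $m\ge0$. Define $\varphi_n$ by
\begin{equation*}
\varphi_n(1/t)=C_n-\int_{[0,n]}\frac{e^{-(s+1/n)t}}{s+1/n}\,m(ds),
\end{equation*}
with $C_n$ chosen so that $\varphi_n(1)=\varphi(1)$. Then $C_n-\varphi_n$ is a bounded member of $\cR$, so $M_{\varphi_n}'$ is CM. The derivatives $\frac{d}{dt}\varphi_n(1/t)$ are nonnegative and increase to $\Lap\{m\}$. Hence $\varphi_n\to\varphi$ and $|\varphi_n-\varphi(1)|\le|\varphi-\varphi(1)|$, which gives (b).

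Assume (b), and take $\varphi(t)=1/(t+u)$. Then $\varphi(1/t)=t/(1+ut)$ has a CM derivative, and $M_\varphi=K_u$. This gives (c).

\emph{Part \textup{(III)}.} Suppose that $\phi=-G/G'$ is Bernstein. The corresponding function for $\gamma^{*n}$ is $\phi/n$. By Lemma~\ref{lem:flow}, each $\gamma^{*n}$ satisfies (II)(c).

Conversely, suppose that every $\gamma^{*n}$ satisfies (II)(a). Fix $s>0$ and use the multiplier $e^{-sn/t}$ for $\gamma^{*n}$. The resulting CM function is
\begin{equation*}
x\mapsto\E\exp\Big(-\frac{sn}{\xi_1+\dots+\xi_n}\Big),
\end{equation*}
where the $\xi_i$ are independent with law $e^{-xt}\gamma(dt)/G(x)$. Their mean is $1/\phi(x)>0$. By the law of large numbers, the function converges to $e^{-s\phi(x)}$. So $e^{-s\phi}$ is CM for every $s>0$, and $\phi$ is Bernstein.

The two special cases follow from the definition of a GGC and from Lemma~\ref{lem:known}.
\end{proof}

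The weight $dt$ satisfies (I), and the weights $t^n\,dt$ satisfy (III). These weights alone force the multiplier classes of the theorem.

\begin{proposition}\label{prop:sharp}
Let $\varphi$ be continuous on $(0,\infty)$ and a multiplier for the weight $dt$. If $M_\varphi$ is CM for this weight, then $\varphi$ is nonnegative and nondecreasing. If $M_\varphi$ is CM for all the weights $t^n\,dt$, $n\ge1$, then $\varphi\in\cR$.
\end{proposition}

\begin{proof}
In the first case $x\Lap\{\varphi\}(x)=\Lap\{\sigma\}(x)$ with $\sigma\ge0$, so $\varphi(t)=\sigma([0,t])$ almost everywhere. In the second case, the functions
\begin{equation*}
x\mapsto\frac{(nx)^{n+1}}{n!}\int_0^\infty\varphi(t)\,t^ne^{-nxt}\,dt
\end{equation*}
are CM. They converge to $\varphi(1/x)$ by the Post--Widder inversion formula \cite[Ch.~VII]{Widder}.
\end{proof}

\begin{remark}
For a GGC, (II)(a) can also be seen from the known representation of exponential tilts by gamma variables, used recently in \cite{WangYin}; see \cite{JRY} for background. If $\gamma$ is the law of $\sum_j\Gamma_j/b_j$, with finitely many independent standard gamma variables $\Gamma_j$, then $M_\varphi(x)=\E\varphi(\sum_j\Gamma_j/(x+b_j))$. The inner sum is a Stieltjes function of $x$, so its reciprocal is Bernstein. Part (III) goes beyond this class; see Proposition~\ref{prop:logbeta}.
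\end{remark}

\subsection{Proofs of the criteria}

\begin{proof}[Proof of Criterion~\ref{crit:SD}]
We follow \cite{MT}. Fix $\alpha\in(0,1)$. The weight $\alpha^{-1}p(t/\alpha)$ has Laplace transform $P(\alpha x)$, whose reciprocal is Bernstein. By the concavity assumption, $p(t)/p(t/\alpha)$ is nondecreasing. Part (I) shows that $P(x)/P(\alpha x)$ is CM, and this is the SD property.
\end{proof}

\begin{proof}[Proof of Criterion~\ref{crit:AD}]
By (I) in case (i), and by (III) in case (ii), $P_2/P_1$ is CM. It tends to $1$ at $0$, so it is the Laplace transform of a probability law.
\end{proof}

\begin{proof}[Proof of Criterion~\ref{crit:LCM}]
For $0\le s\le1$, let $g_s=f^sg^{1-s}\le f+g$, let $G_s=\Lap\{g_s\}$, and let $m_s=-G_s'/G_s$. The function $g_s$ is log-convex in case (i) and HCM in case (ii). By Lemma~\ref{lem:known}, it satisfies (I) or (III), respectively.

For $s$ in a compact subset of $(0,1)$, we have $|\log\varphi|\,g_s\le C(f+g)$. We may therefore differentiate under the integral sign, and we find
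\begin{equation*}
\partial_sm_s(x)=-\partial_x\partial_s\log G_s(x)=\partial_xM^{(s)}_{-\log\varphi}(x),
\end{equation*}
where $M^{(s)}$ refers to the weight $g_s$. The right-hand side is CM by (I)(b) in case (i) and by (II)(b) in case (ii). Since $s\mapsto m_s(x)$ is continuous on $[0,1]$, integration in $s$ shows that $m_1-m_0=-(\log(F/G))'$ is CM.
\end{proof}

\section{Beta prime distributions and Tricomi's function}

For $a>0$ and $c\in\mathbb R$, Tricomi's function is given by
\begin{equation*}
\Psi(a,c,x)=\frac{\Lap\{w_{a,c}\}(x)}{\Gamma(a)},\qquad w_{a,c}(t)=t^{a-1}(1+t)^{c-a-1}.
\end{equation*}
We have $x^a\Psi(a,c,x)\to1$ as $x\to\infty$, and $\Psi(a,a+1,x)=x^{-a}$. For $a,b>0$, the beta prime variable $B'_{a,b}$ has density proportional to $w_{a,1-b}$, and
\begin{equation}\label{eq:LT}
\E e^{-xB'_{a,b}}=\frac{\Gamma(a+b)}{\Gamma(b)}\Psi(a,1-b,x).
\end{equation}

\subsection{Weight check}

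If $a>1$, then $1/\Psi(a,c,x)\sim x^a$ is not concave, so $w_{a,c}$ violates (I)(c). No theorem for all monotone multipliers can therefore cover this range.

On the other hand, $w_{a,c}$ is HCM whenever $c\le a+1$, so (III) applies. For $\lambda,\mu\ge0$, the quotient $\varphi=w_{a+\lambda,c+\mu}/w_{a,c}=t^\lambda(1+t)^{\mu-\lambda}$ satisfies
\begin{equation}\label{eq:mult}
-\frac{d}{dt}\log\varphi(1/t)=\frac{\lambda}{1+t}+\frac{\mu}{t(1+t)}.
\end{equation}
Thus $\varphi(1/t)$ is LCM, and in particular $\varphi\in\cR$.

\subsection{Additive decomposition}

\begin{theorem}\label{thm:tricomi}
Let $a_1,a_2>0$, $c_1\in\mathbb R$ and $c_2\le a_2+1$. Then
\begin{equation*}
x\mapsto\frac{\Psi(a_1,c_1,x)}{\Psi(a_2,c_2,x)}
\end{equation*}
is CM if and only if $a_1\ge a_2$ and $c_1\ge c_2$. In that case it is LCM provided $c_1\le a_1+1$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:mult} and (III). The LCM property follows from Criterion~\ref{crit:LCM}(ii).

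Suppose that the quotient is CM. It is then bounded at infinity, where it behaves like $x^{a_2-a_1}$, so $a_1\ge a_2$. Moreover, $w_{a_1,c_1}=w_{a_2,c_2}*\sigma$ almost everywhere, for some nonzero $\sigma\ge0$. Choose $v_0$ with $\sigma([0,v_0])>0$. For some $C>0$ and almost all large $t$,
\begin{equation*}
w_{a_1,c_1}(t)\ge\int_{[0,v_0]}w_{a_2,c_2}(t-v)\,\sigma(dv)\ge Ct^{c_2-2}.
\end{equation*}
Since $w_{a_1,c_1}(t)\sim t^{c_1-2}$, we get $c_1\ge c_2$.
\end{proof}

By \eqref{eq:LT}, the case $c_1,c_2<1$ reads as follows.

\begin{corollary}
Let $a_1,a_2,b_1,b_2>0$. There is a variable $Y\ge0$ with $B'_{a_1,b_1}\eqd B'_{a_2,b_2}+Y$ if and only if $a_1\ge a_2$ and $b_1\le b_2$. In that case $Y$ is ID.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:tricomi} answers Problem~7.2 of \cite{IK} affirmatively for all parameters, with LCM in place of CM. It also proves the CM conjecture in \cite[Remark~2(d)]{FS} and the LCM conjecture in \cite[Remark~2(e)]{FS}. These were known for $a_2\le1$, by \cite{MT} and \cite[Corollary~2]{FS} respectively.
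\end{remark}

\subsection{Self-convolution}

Ferreira and Simon \cite{FS} showed that $Q_{a,1/2}$ is CM for all $a$. Their Theorem~B also covers $1/2<c<1$ when $a=1/2$ or $a=c$. We obtain the whole conjectured range from a stronger monotonicity property.

\begin{theorem}\label{thm:root}
Let $0<a<\tilde a$ and $0\le c\le a+1$. Then
\begin{equation*}
x\mapsto\frac{\Psi(a,c,x)^{1/a}}{\Psi(\tilde a,c,x)^{1/\tilde a}}
\end{equation*}
is LCM.
\end{theorem}

\begin{proof}
Put $b=1-c$, so that $-a\le b\le1$, and let $\rho(t)=t/(1+t)$. For the weight $w=w_{a,c}$ and $n\ge0$, define
\begin{equation*}
d_n=\frac1aM_{\rho^n},\qquad v_n=\frac1aM_{t\rho^n}.
\end{equation*}
Define $\tilde d_n$ and $\tilde v_n$ in the same way with $\tilde a$ in place of $a$. All these functions are CM by (III). Since $v_0=-\Psi'(a,c,\cdot)/(a\Psi(a,c,\cdot))$, we must show that $v_0-\tilde v_0$ is CM.

We have $t\rho^n-t\rho^{n+1}=\rho^{n+1}$ and $(t\rho^nw)'=(a+n)\rho^nw-(a+b+n)\rho^{n+1}w$. Taking Laplace transforms gives
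\begin{equation}\label{eq:rec}
v_n-v_{n+1}=d_{n+1},\qquad (a+n)d_n=xv_n+(a+b+n)d_{n+1},
\end{equation}
and the same relations hold for $\tilde a,\tilde d_n,\tilde v_n$. Let
\begin{equation*}
\delta=\tilde a-a,\qquad \pi_n=\frac{(a+b)_n}{(a+1)_n},\qquad
T_n=\pi_n\big[(\tilde a+n)\tilde d_nv_n-(a+n)d_n\tilde v_n\big].
\end{equation*}
Then $T_0=v_0-\tilde v_0$, because $d_0=1/a$ and $\tilde d_0=1/\tilde a$. We apply the second relation in \eqref{eq:rec}, and then the first together with $\pi_n(a+b+n)=\pi_{n+1}(a+n+1)$:
\begin{align*}
T_n&=\pi_n(a+b+n)\big(\tilde d_{n+1}v_n-d_{n+1}\tilde v_n\big)+\delta\pi_n\tilde d_{n+1}v_n\\
&=\pi_{n+1}(a+n+1)\big(\tilde d_{n+1}v_{n+1}-d_{n+1}\tilde v_{n+1}\big)+\delta\pi_n\tilde d_{n+1}v_n\\
&=T_{n+1}+\delta\,\tilde d_{n+1}\big(\pi_nv_n-\pi_{n+1}v_{n+1}\big).
\end{align*}
The condition $-a\le b\le1$ gives $0\le\pi_{n+1}\le\pi_n\le1$. Also $n\rho^n\le1+t$ and $n\rho^n\to0$ pointwise, so $nd_n\to0$ and $n\tilde d_n\to0$ by dominated convergence. Since $0\le v_n\le v_0$ and $0\le\tilde v_n\le\tilde v_0$, it follows that $T_n\to0$. Summing over $n$, we obtain
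\begin{equation}\label{eq:green}
v_0-\tilde v_0=\delta\sum_{n\ge0}\tilde d_{n+1}\big[\pi_nd_{n+1}+(\pi_n-\pi_{n+1})v_{n+1}\big].
\end{equation}
Every term of this series is CM.
\end{proof}

\begin{remark}
The relations \eqref{eq:rec} are the resolvent equations of a birth and death chain with linear rates, of the type attached to the associated Laguerre polynomials \cite{ILV}. Formula \eqref{eq:green} is a Green identity for two such chains. The condition $c\ge0$ says that the reversible measure $(\pi_n)$ is nonincreasing.
\end{remark}

\begin{corollary}\label{cor:doubling}
Let $a_1,a_2>0$ and $c\le1+\min(a_1,a_2)$. The function
\begin{equation*}
x\mapsto\frac{\Psi(a_1,c,x)\Psi(a_2,c,x)}{\Psi(a_1+a_2,c,x)}
\end{equation*}
is LCM if $c\ge0$, and it is not CM if $c<0$. Hence, for $b>0$, there is a variable $Y\ge0$ with $B'_{a_1,b}+B'_{a_2,b}\eqd B'_{a_1+a_2,b}+Y$ if and only if $b\le1$. In that case $Y$ is ID.
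\end{corollary}

\begin{proof}
Let $c\ge0$. Apply Theorem~\ref{thm:root} with $a=a_i$ and $\tilde a=a_1+a_2$, raise the result to the power $a_i$, and multiply over $i=1,2$.

Let $c<0$, so that $b=1-c>1$. Normalize the quotient by \eqref{eq:LT} so that it equals $1$ at $0$. Since $\E B'_{a,b}=a/(b-1)$ is linear in $a$, its derivative at $0^+$ vanishes. If it were CM, it would be convex and nonincreasing, hence constant. But its limit at infinity is
\begin{equation*}
\frac{\Gamma(a_1+b)\Gamma(a_2+b)}{\Gamma(b)\Gamma(a_1+a_2+b)},
\end{equation*}
which is less than $1$ by the strict log-convexity of $\Gamma$.
\end{proof}

\subsection{The exact parameter range for the doubling quotient}

The next proof applies part (I) to a weight that may have an atom.

\begin{theorem}\label{thm:range}
The function $Q_{a,c}$ in \eqref{eq:Q} is CM for every $a>0$ if and only if $0\le c\le3$.
\end{theorem}

\begin{proof}
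Corollary~\ref{cor:doubling} excludes $c<0$. Put $\alpha=c-1$ and, for $\beta\in\{a,2a\}$,
\begin{equation}\label{eq:N}
N_\beta(x)=x^\beta\Psi(\beta,c,x)=\frac1{\Gamma(\beta)}\int_0^\infty e^{-t}t^{\beta-1}\Big(1+\frac tx\Big)^{\alpha-\beta}dt.
\end{equation}
Then $Q_{a,c}=N_a^2/N_{2a}$.

\emph{The case $0\le c\le2a+1$.} For $c\le a+1$ we use Corollary~\ref{cor:doubling}. For $a+1<c\le2a+1$, both
\begin{equation*}
N_a=\frac{\Psi(a,c,x)}{\Psi(a,a+1,x)}\qquad\text{and}\qquad\frac1{N_{2a}}=\frac{\Psi(2a,2a+1,x)}{\Psi(2a,c,x)}
\end{equation*}
are CM by Theorem~\ref{thm:tricomi}.

\emph{The case $2a+1<c\le3$.} Here $a<1$ and $p:=\alpha-2a\in(0,2)$. Set
\begin{equation*}
U=N_{2a}-1>0,\qquad\theta=\frac{N_a-1}{U}-\frac12.
\end{equation*}
Expanding $N_a^2=(1+(\frac12+\theta)U)^2$ gives
\begin{equation}\label{eq:split}
Q_{a,c}=1+\theta\,U\Big(1+\frac1{N_{2a}}\Big)+\Big(\frac14+\theta^2\Big)U\Big(1-\frac1{N_{2a}}\Big).
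\end{equation}
It therefore suffices to prove that $\theta$ and $U(1\pm1/N_{2a})$ are CM.

Let $j=1$ if $p\le1$, and $j=2$ if $p>1$. Put
\begin{equation*}
y_\beta(t)={}_2F_1(j+\beta-\alpha,\,j+\beta;\,j+1;\,-t),\qquad
\kappa_\beta=\tfrac12(\alpha-\beta-1)(1+\beta).
\end{equation*}
We start from the standard formula $N_\beta(x)=x\Lap\{{}_2F_1(\beta-\alpha,\beta;1;-t)\}(x)$; see \cite[\S13.4(i)]{DLMF}. Integrating by parts $j$ times gives
\begin{equation}\label{eq:eta}
x^{j-1}(N_\beta-1)=\beta(\alpha-\beta)\Lap\{\eta_\beta\},\qquad
\eta_\beta=\begin{cases}y_\beta(t)\,dt,&j=1,\\ \delta_0+\kappa_\beta y_\beta(t)\,dt,&j=2.\end{cases}
\end{equation}

Write $y=y_a$, $Y=y_{2a}$ and $q=j-p\in[0,1)$. The upper parameters of $Y$ are $q$ and $q+\alpha$, and those of $y$ are $q-a$ and $q+\alpha-a$. Since $0<j+a<j+1$, Euler's integral shows that $y>0$. If $q=0$, then $Y=1$. If $q>0$, Euler's integral gives, with a constant $C>0$,
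\begin{equation*}
Y(t)=C\int_0^1\frac{s^{q-1}(1-s)^p}{(1+st)^{q+\alpha}}\,ds
=Ct^{-q}\int_0^t\frac{s^{q-1}(1-s/t)^p}{(1+s)^{q+\alpha}}\,ds.
\end{equation*}
In both cases $Y$ is positive and CM, and $t^qY$ is nondecreasing, that is, $-tY'\le qY$.

The hypergeometric equation for $y$ is $Ly=0$, where
\begin{equation*}
L=t(1+t)\frac{d^2}{dt^2}+\big((j+1)(1+t)+qt\big)\frac{d}{dt}+(q-a)(q+\alpha-a).
\end{equation*}
Subtracting the hypergeometric equation for $Y$, we get
\begin{equation*}
LY=-2atY'-a(2q+\alpha-a)Y\le-a(\alpha-a)Y<0.
\end{equation*}
Consequently,
\begin{equation*}
\big(t^{j+1}(1+t)^q(y'Y-yY')\big)'=-t^j(1+t)^{q-1}\,y\,LY>0.
\end{equation*}
The function being differentiated vanishes at $0$, so $y/Y$ increases from the value $1$. When $j=2$, we also have
\begin{equation*}
\kappa_{2a}=\tfrac12(p-1)(1+2a)>0,\qquad\kappa_a-\kappa_{2a}=\tfrac12a(3a+2-\alpha)>0.
\end{equation*}
Hence, for both values of $j$, we have $\eta_a=\varphi\,\eta_{2a}$ with $\varphi\ge1$ nondecreasing on $[0,\infty)$.

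Since $Y$ is CM, $\Lap\{\eta_{2a}\}$ is a Stieltjes function, so the weight $\eta_{2a}$ satisfies (I)(c) with $\ell=0$. Thus $M_{\varphi-1}$ is CM for this weight. By \eqref{eq:eta},
\begin{equation*}
\theta=\frac{\alpha-a}{2(\alpha-2a)}\big(1+M_{\varphi-1}\big)-\frac12,
\end{equation*}
which is CM because $\alpha-a>\alpha-2a>0$.

We turn to $U(1\pm1/N_{2a})$. If $j=1$, then $U$ and $N_{2a}$ are Stieltjes functions. So $1/N_{2a}$ is a Bernstein function bounded by $1$, and $V=1-1/N_{2a}=U/N_{2a}$ is CM. The two functions in question are $U+V$ and $UV$, and both are CM.

If $j=2$, then $S=xU$ is a Stieltjes function, so $\Re S(z)\ge0$ for $\Re z>0$. The function $h(z)=1/(z+S(z))$ has positive real part in this half-plane, and $xh(x)\to1$ as $x\to+\infty$. By Nevanlinna's representation theorem \cite[Ch.~3]{Akhiezer}, $h(z)=\int_{\mathbb R}(z+i\xi)^{-1}\nu(d\xi)$ for a probability measure $\nu$. Taking real parts on $(0,\infty)$ gives $h=\Lap\{r\}$, where $r(t)=\int\cos(\xi t)\,\nu(d\xi)\in[-1,1]$. Therefore
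\begin{equation*}
U\Big(1\pm\frac1{N_{2a}}\Big)=S\Big(\frac1x\pm\frac1{x+S}\Big)=S\,\Lap\{1\pm r\}
\end{equation*}
is CM. By \eqref{eq:split}, so is $Q_{a,c}$.

\emph{The case $c>3$.} Now $\alpha>2$. Let $\varepsilon=(a\Gamma(\alpha))^{1/\alpha}$ and fix $x>0$. By \eqref{eq:N},
\begin{equation*}
N_\beta(\varepsilon x)-1=\frac{(\varepsilon x)^{\beta-\alpha}}{\Gamma(\beta)}\int_0^\infty e^{-t}t^{\beta-1}\big[(\varepsilon x+t)^{\alpha-\beta}-(\varepsilon x)^{\alpha-\beta}\big]\,dt.
\end{equation*}
For small $a$, the bracket lies between $0$ and $\alpha t(1+t)^\alpha$. So the integral tends to $\Gamma(\alpha)$ as $a\downarrow0$. Since $\varepsilon^\beta\to1$ and $1/\Gamma(\beta)\sim\beta$, we obtain
\begin{equation*}
\lim_{a\downarrow0}Q_{a,c}(\varepsilon x)=\frac{(1+x^{-\alpha})^2}{1+2x^{-\alpha}}.
\end{equation*}
The limit has a pole at $2^{1/\alpha}e^{i\pi/\alpha}$, which lies in the open right half-plane. A CM function extends holomorphically to that half-plane, so the limit is not CM. Hence $Q_{a,c}$ is not CM for any sufficiently small $a$.
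\end{proof}

\section{Generalized inverse Gaussian distributions and Bessel quotients}

For $\nu\in\mathbb R$ and $a,b>0$, the law $\mathrm{GIG}(\nu,a,b)$ has density proportional to $t^{\nu-1}e^{-(at+b/t)/2}$. Mao and Tian \cite{MT} showed that it is a convolution factor of $\mathrm{GIG}(\nu',a,b)$ for $\nu'\ge\nu$, provided $-1/2<\nu\le1/2$. We remove the restriction on $\nu$ and let all three parameters vary.

\begin{theorem}
If $\nu'\ge\nu$, $0<a'\le a$ and $b'\ge b>0$, then
\begin{equation*}
\mathrm{GIG}(\nu',a',b')\eqd\mathrm{GIG}(\nu,a,b)+Y
\end{equation*}
with $Y\ge0$ ID. Moreover, $x^{(\nu-\nu')/2}K_{\nu'}(\sqrt x)/K_\nu(\sqrt x)$ is LCM for all real $\nu\le\nu'$. Here $K_\nu$ denotes the modified Bessel function of the second kind.
\end{theorem}

\begin{proof}
Both densities are HCM, and their quotient $\varphi$ satisfies
\begin{equation*}
-\frac{d}{dt}\log\varphi(1/t)=\frac{\nu'-\nu}{t}+\frac{a-a'}{2t^2}+\frac{b'-b}{2}.
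\end{equation*}
This is CM, so Criterion~\ref{crit:LCM}(ii) applies. For the last statement, apply the same criterion to the weights $t^{\nu-1}e^{-1/(4t)}$ and $t^{\nu'-1}e^{-1/(4t)}$. The first has Laplace transform $2(4x)^{-\nu/2}K_\nu(\sqrt x)$, and similarly for the second.
\end{proof}

For $\nu<\nu'\le0$, the Bessel statement can also be read off from Grosswald's Stieltjes representation \cite{Grosswald} and Nicholson's integral.

\section{Further examples and boundaries of the method}

\subsection{An oscillating weight}

The positive function $g(t)=1+2e^{-3t/2}\cos(\sqrt3\,t/2)$ satisfies
\begin{equation*}
\frac3{G(x)}=1+x-\frac1{(1+x)^2},
\end{equation*}
which is a Bernstein function. So part (I) applies to $g$, which is neither monotone nor log-convex. The function $(tg'/g)'$ is bounded. Hence, for large $\lambda$, the density proportional to $e^{-\lambda t}g(t)$ satisfies Criterion~\ref{crit:SD}, although it is not log-convex.

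\subsection{Logarithmic beta distributions}

For $a,b>0$, let $g(t)=e^{-at}(1-e^{-t})^{b-1}$. Up to a constant, this is the density of minus the logarithm of a beta variable, and $G(x)=\Gamma(b)\Gamma(a+x)/\Gamma(a+b+x)$.

\begin{proposition}\label{prop:logbeta}
For all $a,b>0$, the weight $g$ satisfies the conditions in \textup{(II)}. In particular, $\Lap\{t^\lambda g\}/\Lap\{g\}$ is CM for every $\lambda\ge0$.
\end{proposition}

\begin{proof}
For $b\le1$, the weight is log-convex, and (I)(a) implies (II)(a). For $b>1$, we have $-G'/G=\Lap\{k\}$ with $k(t)=e^{-at}(1-e^{-bt})/(1-e^{-t})$. Since $\sinh(bs)\ge b\sinh s$ for $s\ge0$,
\begin{equation*}
(\log k)''(t)=\frac1{4\sinh^2(t/2)}-\frac{b^2}{4\sinh^2(bt/2)}\ge0.
\end{equation*}
So (III) applies.
\end{proof}

If $b>1$ is not an integer, this weight fails (I)(c), because $1/G$ grows like $x^b$. It is not a multiple of a GGC density either, because $-G'/G$ has poles with negative residues.

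\subsection{Scope and limitations}

Each part of the Main Theorem is an equivalence, but condition (II)(c) is less explicit than (I)(c) or the condition in (III). We do not know a simpler description of the whole class in (II). Theorem~\ref{thm:tricomi} does not treat denominators with $c_2>a_2+1$. Theorem~\ref{thm:range} determines the values of $c$ that work for all $a$, but it does not decide each individual pair $(a,c)$ with $c>\max(3,2a+1)$.

\end{document}
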